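\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the Exceptional Masses of Normalized Ground State Solutions: a Short Proof by Ordering the Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimizers of the energy at prescribed mass for
\[
-\Delta u+V(|x|)u-\lambda u-f(|x|,u)=0\quad\text{in }\R^n,\ n\geq 1 .
\]
Hajaiej, Pacherie and Song proved that, for non-degenerate minimizers and under either of two sets of hypotheses, the masses with more than one Lagrange multiplier do not accumulate inside the existence range. We give a short proof of this theorem. On each side of a given mass, the minimizers lie on finitely many branches. The multipliers of these branches are ordered as functions of the mass, and the energies, being their primitives, are ordered too. The argument needs no decay estimate, coercivity or modulation, and it removes the Nehari manifold hypothesis from the analytic case.
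\end{abstract}

\section{Introduction and statement of the results}

\subsection{The constrained problem and earlier work}

This paper concerns the equation
\begin{equation}\label{eq}
\Eq_\lambda(u):=-\Delta u+V(|x|)u-\lambda u-f(|x|,u)=0\quad\text{in }\R^n .
\end{equation}
With $F(r,t)=\int_0^tf(r,s)\,ds$, the energy, the mass and the minimal energy are
\[
E(u)=\int_{\R^n}\tfrac12|\nabla u|^2+\tfrac12Vu^2-F(|x|,u),\qquad Q(u)=\tfrac12\int_{\R^n}u^2,
\]
\[
m(c)=\inf\{E(u):u\in H^1,\ Q(u)=c\}.
\]
The mass $c$ ranges over an interval $I=\,]c_*,c^*[\,\subset\,]0,\infty[$. Minimizers are called \textbf{normalized ground state solutions} (NGSS). They are counted up to sign, and up to translations when \eqref{eq} is autonomous. Accordingly, $S_c$ denotes the set of nonnegative radial minimizers of mass $c$. We put
\[
\T_c=\{\lambda:\ \Eq_\lambda(u)=0\text{ for some }u\in S_c\},
\]
\[
\mathcal P=\{c\in I:|\T_c|\geq2\},\qquad \mathcal M=\{c\in I:|S_c|\geq2\}.
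\]
A nonzero solution determines its multiplier $\lambda$, so $\mathcal P\subset\mathcal M$.

Dovetta, Serra and Tilli \cite{DST} showed, on metric graphs, that the multiplier is unique outside a countable set of masses, and that exceptional masses can occur. Hajaiej and Song \cite{HS} obtained uniqueness of NGSS for almost every mass for a class of equations in $\R^n$. Stefanov \cite{St} studied the regularity and concavity of $m$ for mixed powers. For a focusing and a defocusing power, Lewin and Rota Nodari \cite{LR} showed that $\mathcal M$ is finite, by working on the unique global branch of positive solutions. For two focusing powers that are at most mass-critical, Song and Zou \cite{SZ} recently proved uniqueness at every admissible mass when $n\geq2$.

The general theorem, in which no global branch is available, is due to Hajaiej, Pacherie and Song \cite[Theorem 1.3]{HPS}. Their proof is the only one we know. It builds local branches by a contraction in exponentially weighted spaces, and proves their local uniqueness by two coercivity estimates and a modulation argument with two cases. It then compares the branches through a result of \cite{HS} on Nehari manifolds. Our purpose is to give a short proof that uses no result of \cite{HPS}.

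\subsubsection{Conventions on $V$ and $f$}

As in \cite{HPS}, and with slightly less regularity, we assume:
\begin{itemize}
\item[$(F1)$] $f$ and $f_t$ are continuous on $[0,\infty[\times\R$, $f$ is odd in $t$, and $f_t(r,0)=0$.
\item[$(F2)$] $V$ is continuous on $[0,\infty[$ and tends to $0$ at infinity.
\end{itemize}
The proofs in \cite{HPS} also rely on bounds for $f$ that are not listed among the hypotheses. Bounds near $t=0$, uniform in $r$, enter the decay and fixed point estimates. A growth bound enters when the nonlinear remainder is estimated by the $H^1$ norm. We make these two conventions explicit:
\begin{itemize}
\item[$(F3)$] $f_t(r,t)\to0$ as $t\to0$, uniformly in $r$.
\item[$(F4)$] If $n\geq2$, then $f(r,t)\leq C(t+t^p)$ for $r\leq1$ and $t\geq0$, for some $p>1$ with $(n-2)p<n+2$.
\end{itemize}
The last bound is one-sided, so defocusing terms may grow at any rate. Both conventions hold for all the nonlinearities given as examples in \cite{HPS}.

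Analyticity in $t$ is likewise understood with uniformity in $r$. We call $f$ \emph{analytic} if its restriction to $[0,\infty[^2$ extends to a continuous function, holomorphic in $t$, on a relatively open subset of $[0,\infty[\times\C$ that contains a set $[0,\infty[\times\{|t|<t_0\}$ on which the extension is bounded. This includes the sums $\sum a_i(r)|t|^{p_i-2}t$ with integers $p_i\geq3$ and bounded continuous $a_i$.

\subsubsection{Hypotheses on the minimization problem}

Let $\Lambda_0=\inf\sigma(-\Delta+V)\leq0$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ scalar product. For a solution $u$ with multiplier $\lambda$, let
\[
L_u=-\Delta+V-\lambda-f_t(|x|,u).
\]
The following hypotheses are those of \cite{HPS}. We write $(A)$ for the first three, which are required at every $c\in I$.
\begin{itemize}
\item[$(A1)$] $m$ is finite and continuous, and $S_c\neq\emptyset$. Each $u\in S_c$ is positive, radially decreasing, and solves \eqref{eq} with some $\lambda<\Lambda_0$. The operator $L_u$ has exactly one negative eigenvalue, which is simple.
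\item[$(A2)$] $\ker L_u\cap L^2_{\rm rad}=\{0\}$ for each $u\in S_c$.
\item[$(A3)$] If $Q(v_k)\to c$ and $E(v_k)\to m(c)$, then, up to the symmetries above, a subsequence of $(v_k)$ converges in $H^1$ to an element of $S_c$.
\item[$(B)$] $|S_c|\leq1$ for all $c\in I$ outside a compact subinterval of $I$.
\item[$(C)$] For each $c\in I$, distinct elements of $S_c$ have distinct multipliers.
\end{itemize}
We shall see that $(A)$ makes $\T_c$ compact. Put $\lmin(c)=\min\T_c$ and $\lmax(c)=\max\T_c$.
\begin{itemize}
\item[$(D)$] Let $c\in I$ and $\epsilon_k\to0^+$. If $v_k\in S_{c+\epsilon_k}$ has multiplier $\lmin(c+\epsilon_k)$, then along a subsequence $\|v_k-u\|_{H^1}=O(\epsilon_k)$ for some $u\in S_c$ with multiplier $\lmin(c)$. The same holds with $c-\epsilon_k$ and $\lmax$ in place of $c+\epsilon_k$ and $\lmin$.
\end{itemize}

\subsection{Main results}

\subsubsection{The exceptional set $\mathcal P$}

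\begin{theorem}\label{main}
Assume $(A)$ and one of the following:
\begin{itemize}
\item $f$ is analytic;
\item $(C)$ and $(D)$ hold.
\end{itemize}
Then $\mathcal P$ can accumulate only at $c_*$ or $c^*$. If $(B)$ holds as well, $\mathcal P$ is finite. If $(C)$ holds, then $\mathcal M=\mathcal P$, so the same conclusions apply to $\mathcal M$.
\end{theorem}

This is \cite[Theorem 1.3]{HPS}, except that the first alternative there also requires a hypothesis $(N)$: each ray meets the Nehari manifold of $E-\lambda Q$ exactly once, at the maximum of this functional on the ray.

\subsubsection{The multipliers}

\begin{theorem}\label{mult}
Assume $(A)$. Then $m$ is strictly concave on $I$, and
\[
m'_+(c)=\lmin(c),\qquad m'_-(c)=\lmax(c).
\]
In particular, $c\notin\mathcal P$ if and only if $m$ is differentiable at $c$. If $c_k\to c$ from the right and $\lambda_k\in\T_{c_k}$, then $\lambda_k<\lmin(c)$ and $\lambda_k\to\lmin(c)$. If $c_k\to c$ from the left, then $\lambda_k>\lmax(c)$ and $\lambda_k\to\lmax(c)$.
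\end{theorem}

For $c\notin\mathcal P$ we write $\lambda(c)=m'(c)$. If $a<b$ lie in $I$ and $]a,b[$ avoids $\mathcal P$, it follows that $c\mapsto\lambda(c)$ is a continuous decreasing bijection from $]a,b[$ onto $]\lmax(b),\lmin(a)[$. This is the content of \cite[Theorem 1.4]{HPS}.

\subsubsection{The minimizers}

The next result is a by-product and is not needed for Theorem \ref{main}. When $|S_c|=1$, we write $S_c=\{u_c\}$.

\begin{theorem}\label{reg}
Assume $(A)$.
\begin{itemize}
\item[(i)] $S_c$ is finite if $f$ is analytic, or if $\langle L_u^{-1}u,u\rangle\neq0$ for all $u\in S_c$.
\item[(ii)] If $(C)$ and $(D)$ hold, then on $I\setminus\mathcal P$ the map $c\mapsto u_c\in H^1$ is $C^1$, $m$ is $C^2$, and $m''=\lambda'<0$.
\item[(iii)] Let $f$ be analytic. Outside a set of masses with no accumulation point in $I$, the function $\lambda(c)$ is analytic with $\lambda'<0$, and $S_c$ is locally given by finitely many analytic curves in $H^1$.
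\item[(iv)] If $f$ is analytic and $(C)$ holds, then $c\mapsto u_c\in H^1$ is locally H\"older continuous on $I\setminus\mathcal P$. It is analytic near $\tilde c\notin\mathcal P$ if $\langle L_{u_{\tilde c}}^{-1}u_{\tilde c},u_{\tilde c}\rangle\neq0$. Otherwise $\|u_c-u_{\tilde c}\|_{H^1}/|c-\tilde c|\to\infty$ as $c\to\tilde c$.
\end{itemize}
\end{theorem}

\subsubsection{Remarks on the results and their sources}

Several ideas below come from earlier work. Covering the nearby NGSS by finitely many local branches is the strategy of \cite{HPS}. Parametrizing monotone pieces of an analytic branch by the mass, and comparing their energies through $dE/dc=\lambda$, is the method of \cite{LR}. Concavity is obtained from a negative direction of $L_u$ as in \cite{LR,HPS}; see also \cite{St}. Formulas for $m'_\pm$ appear in \cite{LR,HS,HPS}.

There are two simplifications. First, we apply the comparison of energies to different branches issuing from the same multiplier. This replaces the Nehari argument. Second, the NGSS are compact in $L^2\cap C_0$. In this space the implicit function theorem gives at once the existence, regularity and local uniqueness of the branches.

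Theorem \ref{reg} corresponds to Theorems 1.2, 1.5 and 1.6 of \cite{HPS}, with one difference. Without $(C)$, Theorem 1.6 there asserts that the same curves carry the NGSS over the whole interval between two consecutive points of $\mathcal P$. We prove only the local statement (iii). This plays no role in Theorem \ref{main}.

\subsection{Branches of solutions and selection of the minimizers}

Let $Y$ be the Banach space of radial functions in $L^2(\R^n)\cap C_0(\R^n)$, with norm $\|\cdot\|_{L^2}+\|\cdot\|_{L^\infty}$. Here $C_0$ is the space of continuous functions vanishing at infinity. From now on $(A)$ is assumed. The three statements of this subsection are proved in Section \ref{proofs}.

\subsubsection{Two lemmas}

\begin{lemma}[Compactness]\label{compact}
Every $S_c$ is contained in $Y$. Let $c_k\to c\in I$, and let $v_k\in S_{c_k}$ have multiplier $\lambda_k$. Then a subsequence of $(\lambda_k,v_k)$ converges in $\R\times Y$ to a pair $(\lambda,u)$, where $u\in S_c$ has multiplier $\lambda$.
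\end{lemma}

\begin{lemma}[The branch through an NGSS]\label{branch}
Let $u\in S_c$ have multiplier $\lambda_0$. There is a $C^1$ curve $\lambda\mapsto U(\lambda)\in Y\cap H^1$ of nonnegative solutions of $\Eq_\lambda=0$, defined near $\lambda_0$, with $U(\lambda_0)=u$. Every solution $(\lambda,v)$ close enough to $(\lambda_0,u)$ in $\R\times Y$ satisfies $v=U(\lambda)$. With $q=Q\circ U$, we have
\begin{equation}\label{ident}
L_uU'(\lambda_0)=u,\qquad q'(\lambda_0)=\langle L_u^{-1}u,u\rangle,\qquad (E\circ U)'(\lambda)=\lambda q'(\lambda).
\end{equation}
If $f$ is analytic, so are $U$ and $q$.
\end{lemma}

\subsubsection{The NGSS on one side of a mass}

\begin{proposition}[Selection]\label{select}
Under the hypotheses of Theorem \ref{main}, fix $\tilde c\in I$ and let $\lambda_0=\lmin(\tilde c)$. There are an interval $J=\,]\tilde c,\tilde c+\tau[$, branches $U_1,\dots,U_K$ through elements of $S_{\tilde c}$ with multiplier $\lambda_0$, and a function $\ell\in C^1(J)$ with $\ell'<0$, such that
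\[
\T_c=\{\ell(c)\},\qquad S_c=\{U_1(\ell(c)),\dots,U_K(\ell(c))\}\qquad(c\in J).
\]
If $f$ is analytic, so is $\ell$. If $(C)$ and $(D)$ hold, then $(Q\circ U_1)'(\lambda_0)<0$. The same is true with $\lambda_0=\lmax(\tilde c)$ and $J=\,]\tilde c-\tau,\tilde c[$.
\end{proposition}

\subsection{Conclusion}

\subsubsection{End of the proof of Theorem \ref{main}}

By Proposition \ref{select}, every $\tilde c\in I$ has a punctured neighborhood that avoids $\mathcal P$. Under $(B)$, the set $\mathcal P\subset\mathcal M$ lies in a compact subinterval of $I$, so it is finite. Under $(C)$ we have $|S_c|=|\T_c|$, so $\mathcal M=\mathcal P$.\qed

\subsubsection{End of the proof of Theorem \ref{reg}}

(i) By Lemma \ref{compact}, $S_c$ is compact in $Y$ and the multiplier is continuous on it. If $S_c$ is infinite, choose among its non-isolated points a point $u$ with the largest multiplier $\lambda_0$. By Lemma \ref{branch}, the mass of the branch through $u$ satisfies $q(\lambda_k)=c$ along a sequence $\lambda_k\to\lambda_0$ with $\lambda_k\neq\lambda_0$. Hence $\langle L_u^{-1}u,u\rangle=q'(\lambda_0)=0$, which settles the second case. If $f$ is analytic, then $q\equiv c$, and \eqref{ident} gives $E\circ U\equiv m(c)$. The whole branch then consists of non-isolated points of $S_c$, contrary to the maximality of $\lambda_0$.

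(iii) By Proposition \ref{select}, the stated description holds on a punctured neighborhood of every mass.

(ii) and (iv) Let $\tilde c\notin\mathcal P$. By $(C)$, $S_{\tilde c}$ has one element, so both sides of $\tilde c$ use the same branch $U$ in Proposition \ref{select}. Thus $q$ is strictly decreasing near $\lambda_0=\lambda(\tilde c)$, and for $c$ near $\tilde c$,
\[
m'(c)=\lambda(c)=q^{-1}(c),\qquad u_c=U(q^{-1}(c)).
\]
Under $(D)$ we have $q'(\lambda_0)<0$, which gives (ii). If $f$ is analytic, $q-\tilde c$ vanishes at $\lambda_0$ to a finite odd order $d$. So $q-\tilde c=-h^d$ for an analytic local diffeomorphism $h$, and $q^{-1}(c)=h^{-1}((\tilde c-c)^{1/d})$. By \eqref{ident}, $U'(\lambda_0)\neq0$, and $d=1$ exactly when $\langle L_{u_{\tilde c}}^{-1}u_{\tilde c},u_{\tilde c}\rangle\neq0$. This gives (iv).\qed

\subsubsection{Open problems and plan of the proofs}

As in \cite{HPS}, we obtain no bound on the number of exceptional masses, and we do not prove the analyticity of $q$ for non-integer powers. The proof of Theorem \ref{main} uses the analyticity of $f$ only through that of $q$, so it applies whenever the latter is known.

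It remains to prove Lemmas \ref{compact} and \ref{branch}, Theorem \ref{mult} and Proposition \ref{select}, in this order.

\section{Proofs of the intermediate results}\label{proofs}

For $\mu<0$, the operator $(-\Delta-\mu)^{-1}$ is the convolution with a positive radial kernel $G$ such that $G,\nabla G\in L^1$. It therefore maps $Y$ boundedly into $Y\cap H^2$, and $L^\infty$ boundedly into the Lipschitz functions.

\subsection{Proof of Lemma \ref{compact}}

Since $m$ is continuous, $(A3)$ gives a subsequence with $v_k(\cdot+y_k)\to u\in S_c$ in $H^1$, where $y_k=0$ unless \eqref{eq} is autonomous. Both $v_k$ and $u$ are radially decreasing, so $\langle v_k(\cdot+y_k),u\rangle\leq\langle v_k,u\rangle$ by the Hardy--Littlewood rearrangement inequality \cite[Theorem 3.4]{LL}. Hence $(v_k)$ is bounded in $H^1$ and $v_k\to u$ in $L^2$.

The sequence is also bounded in $L^\infty$. For $n=1$ this is the Sobolev embedding. For $n\geq2$ we use the De Giorgi--Moser estimate \cite[Theorem 4.1]{HL}: if $0\leq v\in H^1(B_1)$ and $-\Delta v\leq av$ with $\|a\|_{L^s(B_1)}\leq M$ and $s>n/2$, then $\sup_{B_{1/2}}v\leq C(n,s,M)\|v\|_{L^2(B_1)}$. Since $\lambda_k<0$, $(F4)$ allows $a=C(1+v_k^{p-1})$, which is bounded in some such $L^s(B_1)$ by the Sobolev embedding.

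Monotonicity now gives $v_k(x)\leq C\min(1,|x|^{-n/2})$. By $(F1)$ and $(F3)$, it follows that $|f(|x|,v_k)|\leq Cv_k$. Testing \eqref{eq} with $v_k$ shows that $(\lambda_k)$ is bounded, and then \eqref{eq} bounds $\Delta v_k$ in $L^\infty$. So the $v_k$ are uniformly Lipschitz, and their convergence in $L^2$ implies uniform convergence. Extract once more so that $\lambda_k\to\lambda$, and pass to the limit in \eqref{eq}. Applied to a constant sequence, the argument also shows that $S_c\subset Y$.\qed

\subsection{Proof of Lemma \ref{branch}}

Let $R=(-\Delta-\lambda_0)^{-1}$. For $v\in Y$, the equation $\Eq_\lambda(v)=0$ is equivalent to
\[
\Psi(\lambda,v):=v-R\big[(\lambda-\lambda_0-V)v+f(|x|,v)\big]=0 .
\]
The map $v\mapsto f_t(|x|,v)$ is continuous from $Y$ to $C_0$: use $(F3)$ outside a large ball and uniform continuity inside it. Hence $\Psi:\R\times Y\to Y$ is $C^1$, and
\[
\partial_v\Psi(\lambda_0,u)=\mathrm{Id}-RW,\qquad W=f_t(|x|,u)-V\in C_0 .
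\]

The operator $RW$ is compact on $Y$. Indeed, if $W$ has compact support, the image of the unit ball is uniformly Lipschitz and dominated by $R|W|\in Y$, so the Arzel\`a--Ascoli theorem applies. The general case is a limit of this one in operator norm. The kernel of $\mathrm{Id}-RW$ lies in $\ker L_u\cap L^2_{\rm rad}=\{0\}$, so $\mathrm{Id}-RW$ is invertible.

The implicit function theorem \cite[(10.2.1)]{Di} now gives the $C^1$ curve $U$ in $Y$ and its local uniqueness. Since $\Psi(\lambda,U(\lambda))=0$, the curve is also $C^1$ in $H^2$. Differentiating the equation gives the first two identities in \eqref{ident}. The third follows by testing the equation with $U'(\lambda)$.

Let $U_-=\max(-U(\lambda),0)$. As $u>0$, we have $\|U_-\|_{L^\infty}\to0$ when $\lambda\to\lambda_0$. Testing the equation with $-U_-$ and using $(F3)$, we get
\[
(\Lambda_0-\lambda)\|U_-\|_{L^2}^2\leq\int_{\R^n} f(|x|,U_-)U_-=o(1)\|U_-\|_{L^2}^2 .
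\]
Since $\lambda_0<\Lambda_0$, we have $U(\lambda)\geq0$ for $\lambda$ near $\lambda_0$.

Finally, let $f$ be analytic. Its holomorphic extension satisfies the complex version of $(F3)$, and its $t$-derivative is continuous, by Cauchy's formula. With this extension, $\Psi$ is defined near $(\lambda_0,u)$ in the complexification of $\R\times Y$, and the same argument shows that it is $C^1$ over $\C$. The implicit function theorem over $\C$ gives a holomorphic curve. For real $\lambda$, the nonnegative function $U(\lambda)$ solves the extended equation, so it lies on this curve by uniqueness. Thus $U$ and $q=\frac12\int U^2$ are analytic.\qed

\subsection{Proof of Theorem \ref{mult}}

Let $u\in S_c$ have multiplier $\lambda$. Since $L_u$ has a negative eigenvalue, there is $\xi\in C_c^\infty(\R^n)$ with $\langle L_u\xi,\xi\rangle<0$. After a small perturbation of $\xi$, we also have $\langle u,\xi\rangle\neq0$. The function $g(t)=(E-\lambda Q)(u+t\xi)$ is $C^2$, with $g'(0)=0$ and $g''(0)<0$. Every $c'\neq c$ close to $c$ equals $Q(u+t\xi)$ for a small $t\neq0$. Therefore
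\begin{equation}\label{tangent}
m(c')-\lambda c'\leq g(t)<g(0)=m(c)-\lambda c .
\end{equation}
In particular, $m(c+h)+m(c-h)<2m(c)$ for small $h\neq0$. So on any $[a,b]\subset I$, the continuous function obtained by subtracting from $m$ its chord has no interior minimum, and is thus positive on $]a,b[$. This is strict concavity, and \eqref{tangent} gives $\T_c\subset[m'_+(c),m'_-(c)]$.

If $c_k\to c$ from the right and $\lambda_k\in\T_{c_k}$, then
\[
m'_+(c_k)\leq\lambda_k\leq m'_-(c_k)<m'_+(c).
\]
The right derivative of a concave function is right-continuous, so $\lambda_k\to m'_+(c)$. By Lemma \ref{compact} this limit belongs to $\T_c$, and hence equals $\lmin(c)$. The left side is symmetric.\qed

\subsection{Proof of Proposition \ref{select}}

We treat the right side of $\tilde c$.

\medskip
\emph{Step 1: finitely many branches contain the nearby NGSS.}
The elements of $S_{\tilde c}$ with multiplier $\lambda_0$ form a compact subset of $Y$ by Lemma \ref{compact}, and a discrete one by Lemma \ref{branch}. Denote them by $u_1,\dots,u_N$, their branches by $U_j$, and put $q_j=Q\circ U_j$. Call $j$ \emph{active} if $U_j(\lambda)\in S_c$ for pairs $(\lambda,c)$ arbitrarily close to $(\lambda_0,\tilde c)$ with $\lambda<\lambda_0$ and $c>\tilde c$.

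Let $c_k\to\tilde c$ from the right, and let $v_k\in S_{c_k}$ have multiplier $\lambda_k$. By Theorem \ref{mult}, $\lambda_k\to\lambda_0$ from below. By Lemmas \ref{compact} and \ref{branch}, along a subsequence $v_k=U_j(\lambda_k)$ for some fixed $j$, which is therefore active. Consequently, for every small $\delta>0$ there is $\tau>0$ such that
\begin{equation}\label{cover}
S_c\subset\{U_j(\lambda):\ j\text{ active},\ \lambda_0-\delta<\lambda<\lambda_0\}\quad\text{for }\tilde c<c<\tilde c+\tau .
\end{equation}
Only active indices are considered from now on.

\medskip
\emph{Step 2: for small $\delta$, on $]\lambda_0-\delta,\lambda_0[$ each $q_j'$ is negative, and any two $q_j$ are either identical or nowhere equal.}

Suppose that $f$ is analytic. Since $j$ is active, $q_j$ takes values larger than $q_j(\lambda_0)=\tilde c$ at points arbitrarily close to $\lambda_0$ on its left. The claim follows from the principle of isolated zeros, applied to $q_j'$ and to $q_i-q_j$.

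Suppose that $(C)$ and $(D)$ hold. Then $N=1$. By $(D)$ and Step 1, there are $c_k\to\tilde c$ from the right and $\lambda_k\to\lambda_0$ from below with $q_1(\lambda_k)=c_k$ and $\|U_1(\lambda_k)-u_1\|_{L^2}=O(c_k-\tilde c)$. As $U_1'(\lambda_0)\neq0$ by \eqref{ident}, we get $\lambda_0-\lambda_k\leq C(c_k-\tilde c)$. Hence
\[
q_1'(\lambda_0)=\lim_{k\to\infty}\frac{c_k-\tilde c}{\lambda_k-\lambda_0}\leq-\frac1C<0,
\]
and the claim follows because $q_1'$ is continuous.

\medskip
\emph{Step 3: the lowest multiplier has the lowest energy.}
Fix $\delta$ as in Step 2, and take $\tau$ so small that \eqref{cover} holds and each inverse
\[
\ell_j=q_j^{-1}:\ J=\,]\tilde c,\tilde c+\tau[\ \longrightarrow\ ]\lambda_0-\delta,\lambda_0[
\]
is defined. Each $\ell_j$ is $C^1$ with $\ell_j'<0$, and is analytic if $f$ is. The functions $w_j(c)=U_j(\ell_j(c))$ are nonnegative, radial and of mass $c$. By \eqref{cover}, they include all of $S_c$, which is not empty. So $S_c$ consists exactly of those $w_j(c)$ whose energy is least.

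By \eqref{ident}, $\frac{d}{dc}E(w_j(c))=\ell_j(c)$. Moreover $E(w_j(c))\to E(u_j)=m(\tilde c)$ as $c\to\tilde c$. Hence
\begin{equation}\label{energy}
E(w_j(c))=m(\tilde c)+\int_{\tilde c}^{c}\ell_j(s)\,ds .
\end{equation}
By Step 2, any two $\ell_j$ are identical or nowhere equal on $J$. Being continuous and finite in number, they have a lowest member $\ell$, and each $\ell_j$ different from $\ell$ is strictly larger on all of $J$. By \eqref{energy}, for every $c\in J$,
\[
S_c=\{U_j(\ell(c)):\ \ell_j=\ell\},\qquad \T_c=\{\ell(c)\}.
\]
Relabelling these branches as $U_1,\dots,U_K$ gives the statement.

\medskip
On the left side, $\lambda_0=\lmax(\tilde c)$ and the multipliers tend to $\lambda_0$ from above. Steps 1 and 2 hold on $]\lambda_0,\lambda_0+\delta[$, using the second half of $(D)$, and again $q_j'<0$. Formula \eqref{energy} is unchanged. Since now $c<\tilde c$, it selects the highest $\ell_j$.\qed

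\end{document}
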